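\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]

\newcommand{\power}{\wp}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Pmax}{\mathbb{P}_{\mathrm{max}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\DeclareMathOperator{\crit}{crit}

\title{On club filters of uncountable cofinality and $\mathrm{HOD}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

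\begin{abstract}
We show that it is consistent relative to a Woodin limit of Woodin cardinals that $\ZFC$ holds and every ordinal definable subset of $\omega_1$, $\omega_2$ or $\omega_3$ agrees on a club with a union of cofinality classes. In the same model, the club filter on $\kappa\cap\Cof(\lambda)$ is an ultrafilter on $\HOD$ whenever $\lambda<\kappa$ are regular and either $\kappa=\lambda^+$ or $\lambda=\omega$. This strengthens theorems of Aksornthong, Gappo, Holland and Sargsyan and of Blue, Larson and Sargsyan, which concern $\lambda=\omega$.
\end{abstract}

\section{Introduction}

By Solovay's theorem, every stationary subset of a regular cardinal $\kappa$ splits into $\kappa$ many stationary sets. Woodin's $\HOD$ conjecture \cite{SEM} concerns the extent to which this can be done in an ordinal definable way. One ordinal definable splitting is always available, namely the splitting into the sets $\kappa\cap\Cof(\lambda)$, where $\Cof(\lambda)$ is the class of ordinals of cofinality $\lambda$. This paper is about models in which these sets cannot be split any further.

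\begin{dfn}
Let $\kappa$ be an uncountable regular cardinal. A stationary set $S\subseteq\kappa$ is an \emph{atom over $\HOD$} if there is no ordinal definable $A\subseteq\kappa$ such that both $S\cap A$ and $S\setminus A$ are stationary.
\end{dfn}

If $S\in\HOD$, this says that the restriction of the club filter on $S$ to $\HOD$ is an ultrafilter in $\HOD$. In the terminology of \cite{BH}, $\kappa$ is then $(S,{<}2)$-strongly measurable in $\HOD$.

Ben-Neria and Hayut \cite{BH} obtained a model in which every successor $\kappa$ of a regular cardinal is a union of fewer than $\kappa$ atoms. They asked whether $\omega_3\cap\Cof(\omega)$ can be a single atom. The answer is positive.

\begin{thm}[Aksornthong, Gappo, Holland \& Sargsyan, \cite{AGHS}]\label{thm:AGHS}
Relative to a Woodin limit of Woodin cardinals, it is consistent with $\ZFC$ that $\kappa\cap\Cof(\omega)$ is an atom over $\HOD$ for $\kappa=\omega_1,\omega_2,\omega_3$.
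\end{thm}

The restriction on $\kappa$ was later removed by forcing over a Nairian model.

\begin{thm}[Blue, Larson \& Sargsyan, \cite{BLS}]\label{thm:BLSintro}
Relative to a Woodin limit of Woodin cardinals, it is consistent with $\ZFC$ that $\kappa\cap\Cof(\omega)$ is an atom over $\HOD$ for every uncountable regular $\kappa$.
\end{thm}

See Goldberg and Sargsyan \cite{GS} for the theory of measures in the underlying choiceless model. Both theorems concern only the points of countable cofinality. The strongest possible statement of this kind is the following.
\begin{itemize}
\item[$(*)$] For all regular $\lambda<\kappa$, the set $\kappa\cap\Cof(\lambda)$ is an atom over $\HOD$.
\end{itemize}
We obtain $(*)$ in full for the cardinals of Theorem \ref{thm:AGHS}. We also obtain it at the largest cofinality below every successor of a regular cardinal, and we keep the conclusion of Theorem \ref{thm:BLSintro}.

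\begin{thm}\label{MainTheorem}
Relative to a Woodin limit of Woodin cardinals, it is consistent with $\ZFC$ that the following hold for all infinite regular cardinals $\lambda<\kappa$.
\begin{enumerate}
\item If $\kappa\leq\omega_3$, or $\kappa=\lambda^+$, or $\lambda=\omega$, then $\kappa\cap\Cof(\lambda)$ is an atom over $\HOD$.
\item Every stationary subset of $\kappa\cap\Cof(\lambda)$ contains an atom over $\HOD$.
\end{enumerate}
\end{thm}

Thus, for $n=1,2,3$, the ordinal definable subsets of $\omega_n$ form exactly $2^n$ classes modulo the nonstationary ideal, which is the least number possible. The pairs $(\lambda,\kappa)$ in (1) that the earlier work does not cover are $(\omega_1,\omega_3)$ and $(\lambda,\lambda^+)$ for all regular $\lambda\geq\omega_2$. We do not prove $(*)$ itself. The first cases left open are $(\omega_1,\omega_4)$ and $(\omega_2,\omega_4)$.

In the models of Theorems \ref{thm:AGHS} and \ref{thm:BLSintro}, $\omega_3$ is the $\Theta$ of a determinacy model $N$. The forcing $\Pmax$ collapses all regular cardinals of $N$ strictly between $\omega_2$ and $\Theta^N$, and the old cofinalities remain as candidates for a definable splitting. So we do not analyze the club filter of $N$. Instead we take the club filter on $\Theta^N$ from a larger determinacy model, where it is an ultrafilter on each cofinality. Its clubs need not belong to $N$, but their bounded pieces do. This is enough to add suitable clubs by a homogeneous forcing after the Axiom of Choice has been restored. Two nested determinacy models were used in a $\Pmax$ argument in \cite{CLSSSZ}, and the club forcing is the one from \cite{BH}. The argument at $\omega_3$ uses no hod mice. In Section \ref{sec:final} we use it to obtain the case $\kappa\leq\omega_3$ of $(*)$, and hence the configuration of Theorem \ref{thm:AGHS}, from the Largest Suslin Axiom.

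\section{Analysis of club filters under determinacy}

\subsection{Definitions and Notations}

In this section $V$ is a model of $\ZF+\AD^+$. For $\theta<\Theta$, let $\Delta_\theta$ be the collection of sets of reals of Wadge rank less than $\theta$. If $\lambda<\theta$ are regular, $F^\theta_\lambda$ is the filter on $\theta$ generated by the sets $C\cap\Cof(\lambda)$, where $C\subseteq\theta$ is a club. We write $A\subseteq^*B$ if $A\setminus B$ is bounded in the cardinal under discussion, and $\triangle_\alpha A_\alpha$ for the diagonal intersection. The coding lemma is that of Moschovakis \cite[Section 7D]{Mo}.

Let $(\dagger)$ be the following hypothesis.
\begin{itemize}
\item $\AD_\R$, $\Theta$ is regular, $V=L(\power(\R))$, and $\mathsf{HPC}$ (Hod Pair Capturing).
\item $N$ is a minimal Nairian model in the sense of \cite[Definition 1.1]{BLS}.
\item There is no set model of $\ZFC+{}$``there is a superstrong cardinal.''
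\end{itemize}
Under $(\dagger)$, $\HOD\cap V_\Theta$ is the universe of a least branch (lbr) hod premouse $\cH$ \cite{CPMP}, and $N=L_\xi(\cH,\bigcup_{\alpha<\xi}\alpha^\omega)$ for some $\xi<\Theta$. We regard $\cH\vert\xi$ as a predicate of $N$ and of its generic extensions.

The theory $T$ given by the first two items is consistent relative to a Woodin limit of Woodin cardinals \cite{NM,BLS}. The third item costs nothing. Indeed, if $T$ is consistent then so is $T+\neg\mathrm{Con}(T)$, and this theory implies the third item, since a model with a superstrong cardinal contains a Woodin limit of Woodin cardinals. The third item also implies the hypothesis $\mathsf{NLE}$ (no long extenders) of \cite{BLS}.

The rest of this section is devoted to the following theorem.

\begin{thm}\label{thm:det}
Assume $(\dagger)$ and let $\theta=\Theta^N$.
\begin{enumerate}
\item In $V$, for every regular $\lambda<\theta$, $F^\theta_\lambda$ is a $\theta$-complete ultrafilter closed under diagonal intersections.
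\item Let $M\models\ZFC$ be a generic extension of $N$. In $M$, let $\kappa$ be regular and uncountable and let $S\subseteq\kappa$ be stationary. Then there are a normal measure $W$ on $\kappa$ of $\cH$ and a set $T\in M$ such that
\begin{enumerate}
\item $T$ is the intersection of countably many members of $W$,
\item $T\subseteq^*A$ for every $A\in W$, and
\item $T\cap S$ is stationary in $M$.
\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{Results from the literature}

Let $H_0$ be the collection of all $x\in N$ such that, in $N$, the transitive closure of $\{x\}$ is a surjective image of $\R$.

\begin{thm}[Blue, Larson \& Sargsyan, \cite{BLS}]\label{thm:BLS}
Assume $(\dagger)$ and let $\theta=\Theta^N$.
\begin{enumerate}
\item $\theta$ is regular in $V$, and $N\models\AD_\R$.
\item There is a definable, homogeneous, countably closed class forcing
\[
\Pmax*\Col(\theta,H_0)*\dot{\mathbb{T}}
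\]
over $N$ that forces $\ZFC$. Its tail $\dot{\mathbb{T}}$ adds no $\theta$-sequences of ordinals.
\item In this extension, if $\kappa$ is regular and uncountable, then every $A\in\power(\kappa)\cap\cH$ contains or is disjoint from an $\omega$-club.
\end{enumerate}
\end{thm}

For (1), see \cite[Theorem 1.3(5)]{BLS} and the introduction of that paper. Clause (2) is \cite[Theorem 8.7]{BLS} together with the closure of the tail forcings used in its proof; this material is summarized in \cite[Section 2.4]{MS}. Clause (3) is \cite[Theorem 3.2 and Corollary 3.5]{BLS}. By (1), $\power(\R)\cap N=\Delta_\theta$ and $\theta$ is a regular limit of Suslin cardinals in $V$.

\begin{thm}[Steel, {\cite[Section 3]{St81}}; see also \cite{Ja}]\label{thm:Steel}
Assume $\AD^+$ and let $\theta<\Theta$ be a regular limit of Suslin cardinals. Then $\Delta_\theta$ is closed under Boolean operations and real quantifiers, and $\theta$ is the supremum of the lengths of its prewellorderings. Moreover, there is a nonselfdual pointclass $\Gamma$ such that
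\begin{itemize}
\item $\Gamma\cap\check\Gamma=\Delta_\theta$,
\item $\Gamma$ is closed under $\forall^\R$ and has the prewellordering property, and
\item $\check\Gamma$ is closed under intersections with members of $\Delta_\theta$.
\end{itemize}
\end{thm}

The last item is Steel's theorem that $\check\Gamma$ is closed under intersections with $\rho$-Suslin sets for $\rho<\mathrm{cf}(\theta)$. It applies because each member of $\Delta_\theta$ is $\rho$-Suslin for some $\rho<\theta$.

Finally, we need the $\HOD$ analysis and full normalization. Premice have Jensen indexing.

\begin{thm}[Steel, \cite{CPMP}; Siskind \& Steel, \cite{SS}]\label{thm:hod}
Assume $(\dagger)$ and let $\gamma<\Theta$. There is a countable lbr hod pair $(\cP,\Sigma)$ with $\cP\models\ZFC$ such that the direct limit $\cM_\infty$ of its countable non-dropping iterates is an initial segment of $\cH$ of height greater than $\gamma$. Each such iterate $\cQ$ is the last model of a normal tree on $\cP$ whose main branch does not drop, and the branch embedding $i$ satisfies $\pi_{\cP,\infty}=\pi_{\cQ,\infty}\circ i$.
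\end{thm}

\subsection{Club filters in the larger model}

In this subsection we assume only that $\AD^+$ holds and that $\theta<\Theta$ is a regular limit of Suslin cardinals. We write $\Delta=\Delta_\theta$.

\begin{lem}\label{lem:norm}
There are $P\subseteq\R$ and a surjection $\varphi\colon P\to\theta$ such that
\begin{enumerate}
\item $P_\beta:=\{w\in P\mid\varphi(w)<\beta\}$ is in $\Delta$ for every $\beta<\theta$, and
\item $\varphi[B]$ is bounded in $\theta$ whenever $B\subseteq P$ and $B\in\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Gamma$ be as in Theorem \ref{thm:Steel}, let $P\in\Gamma\setminus\Delta$, and let $\varphi$ be a $\Gamma$-norm from $P$ onto an ordinal $\rho$. The proper initial segments of the associated prewellordering are in $\Delta$, so $\rho\leq\theta$ and $\rho$ is a limit ordinal. If $B\subseteq P$ is in $\Delta$ and $\varphi[B]$ is cofinal in $\rho$, then
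\[
w\in P\iff\exists v\,(v\in B\wedge w\leq^{\varphi}_{\check\Gamma}v).
\]
This gives $P\in\check\Gamma$, a contradiction. If $\rho<\theta$, the coding lemma provides such a $B$. Hence $\rho=\theta$.
\end{proof}

The next theorem gives Theorem \ref{thm:det}(1). It is an instance of Martin's method for partition properties (see \cite{Ja}), and we claim no novelty for it. We include the proof because normality is needed for sequences of sets that do not come with a choice of clubs.

\begin{thm}\label{thm:ultra}
For every regular $\lambda<\theta$, $F^\theta_\lambda$ is a $\theta$-complete ultrafilter closed under diagonal intersections.
\end{thm}
\begin{proof}
Fix $P,\varphi$ as in Lemma \ref{lem:norm}. Let ${\preceq}\in\Delta$ be a prewellordering of $\R$ of length $\lambda$, with rank function $r\mapsto|r|$. Let $U\subseteq\R^3$ be a set in $\Delta$ that is universal for the $\boldsymbol{\Sigma}^1_1(\preceq)$ subsets of $\R^2$. For $x\in\R$ and $i<\lambda$, put
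\[
x_i=\{w\mid\exists r\,(|r|=i\wedge(x,r,w)\in U)\}.
\]
Say that $x$ is \emph{good at $i$} if $\emptyset\neq x_i\subseteq P$. In that case let $x(i)=\sup\varphi[x_i]$, which is less than $\theta$ because $x_i\in\Delta$. Say that $x$ \emph{codes} $f\colon\lambda\to\theta$ if, for all $i$, $x$ is good at $i$ and $\varphi$ has constant value $f(i)$ on $x_i$. By the coding lemma, every $f$ has a code.

For $B\subseteq\theta\times\theta$, define an integer game $G(B)$ in which I produces a real $x$ and II produces a real $y$. If there is a least $i$ at which $x$ or $y$ is not good, then II wins if and only if $x$ is not good at $i$. Otherwise the \emph{outcome} is $\tau=\sup_{i<\lambda}\max(x(i),y(i))$, and II wins if and only if $(x(0),\tau)\in B$. We write $\sigma(z)$ for the real that a strategy $\sigma$ produces against $z$.

\begin{claim}
Let $S\in\Delta$ be a set of strategies, each of which is winning for one of the players in one of these games. There is a club $C_S\subseteq\theta$ with the following property. If $\tau\in C_S$, $z$ codes an increasing cofinal map $f\colon\lambda\to\tau$, and $\sigma\in S$, then the run of $\sigma$ against $z$ has outcome $\tau$.
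\end{claim}
\begin{proof}
If $\sigma\in S$ and $z$ is good at all $k\leq i$, then so is $\sigma(z)$, since otherwise $\sigma$ would lose. So for $i<\lambda$ and $\beta<\theta$, the set
\[
\{w\mid\exists\sigma\in S\,\exists z\,(\forall k\leq i\,(\emptyset\neq z_k\subseteq P_\beta)\wedge w\in\sigma(z)_i)\}
\]
is a subset of $P$. It belongs to $\Delta$, so its image under $\varphi$ has a supremum $g(i,\beta)<\theta$. Let $C_S$ be the club of limit ordinals $\tau>\lambda$ closed under $g$. For $\tau,z,f,\sigma$ as in the claim and $i<\lambda$, we have $\sigma(z)(i)\leq g(i,f(i)+1)<\tau$. As $f$ is cofinal in $\tau$, the outcome is $\tau$.
\end{proof}

Let $A\subseteq\theta$ and let $\sigma$ be a winning strategy in $G(\theta\times A)$. By the claim, $C_{\{\sigma\}}\cap\Cof(\lambda)$ is contained in $A$ if $\sigma$ is for II, and is disjoint from $A$ if $\sigma$ is for I. Hence $F^\theta_\lambda$ is an ultrafilter, and II wins $G(\theta\times A)$ for each $A\in F^\theta_\lambda$.

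Next let $\rho<\theta$ and let $A_\alpha\in F^\theta_\lambda$ for $\alpha<\rho$. The coding lemma gives $S\in\Delta$ such that every member of $S$ is winning for II in some $G(\theta\times A_\alpha)$, and $S$ contains such a strategy for each $\alpha<\rho$. Then $C_S\cap\Cof(\lambda)\subseteq\bigcap_{\alpha<\rho}A_\alpha$. This proves $\theta$-completeness.

Finally, let $A_\alpha\in F^\theta_\lambda$ for $\alpha<\theta$, and let $B=\{(\alpha,\tau)\mid\tau\in A_\alpha\}$. Suppose that $\sigma$ is winning for I in $G(B)$. Then $\bigcup_y\sigma(y)_0$ is a subset of $P$ in $\Delta$, so there is $\rho<\theta$ with $\sigma(y)(0)<\rho$ for all $y$. Choose $\tau\in C_{\{\sigma\}}\cap\Cof(\lambda)\cap\bigcap_{\alpha<\rho}A_\alpha$. Then II defeats $\sigma$ by coding an increasing cofinal map into $\tau$, a contradiction. So II has a winning strategy $\sigma$. Given $\tau\in C_{\{\sigma\}}\cap\Cof(\lambda)$ and $\alpha<\tau$, let I code an increasing cofinal $f\colon\lambda\to\tau$ with $f(0)=\alpha$. Since II wins, $\tau\in A_\alpha$. Thus $\triangle_\alpha A_\alpha\in F^\theta_\lambda$.
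\end{proof}

\subsection{Existence of atoms}

We now prove Theorem \ref{thm:det}(2). The idea that closure points of a hull are critical points along a branch comes from the proof of \cite[Theorem 3.2]{BLS}. There it is applied to points that are not measurable in $\cH$, so that the measure is the one of Mitchell order $0$. Here the measure varies from point to point, and we stabilize it by Fodor's lemma.

\begin{proof}[Proof of Theorem \ref{thm:det}(2)]
Work in $V$. Apply Theorem \ref{thm:hod} to $\gamma=(\kappa^{+4})^{\cH}$. Replacing $\cP$ by an iterate, we may assume that $\kappa=\pi_{\cP,\infty}(\kappa_\cP)$ for some $\kappa_\cP$. Let $X_0$ be the set of all $f\in\cP$ that map $[\kappa_\cP]^n$ into $\cP\vert(\kappa_\cP^{++})^\cP$ for some $n<\omega$, and let $X=\pi_{\cP,\infty}[X_0]$. Then $X$ is a countable subset of $\cH\vert\gamma$, so $X$ is a countable set of $N$. For $\tau\leq\kappa$, let
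\[
\Hull(\tau)=\{f(a)\mid f\in X\wedge a\in[\tau]^{<\omega}\cap\mathrm{dom}(f)\}.
\]

We use the following notation for a countable non-dropping iterate $\cQ$ of $\cP$. The normal tree from $\cP$ to $\cQ$ has models $\cM_\beta$, last model $\cM_\zeta=\cQ$ and main branch $b$. The branch embeddings are $i_{\beta,\beta'}$, and we put $i=i_{0,\zeta}$ and $\kappa_\beta=i_{0,\beta}(\kappa_\cP)$. For an extender $E$, let $\lambda_E=i_E(\crit(E))$. If $E$ is used along $b$, all later critical points along $b$ are at least $\lambda_E$. Each element of $\cM_\beta$, for $\beta\in b$, has the form $i_{0,\beta}(f)(a)$, where $f\in\cP$ and $a$ is a finite set of ordinals below the supremum of the $\lambda_E$ for $E$ used in $b$ before $\beta$.

\begin{claim}\label{cl:cover}
$\power(\kappa)\cap\cH\subseteq\Hull(\kappa)$.
\end{claim}
\begin{proof}
Given $A\in\power(\kappa)\cap\cH$, choose $\cQ$ and $\bar A$ with $A=\pi_{\cQ,\infty}(\bar A)$. Let $\beta\in b$ be least such that $\beta=\zeta$ or $\crit(i_{\beta,\zeta})>\kappa_\beta$. Then $\kappa_\beta=\kappa_\zeta$, $\bar A\in\cM_\beta$, and $\lambda_E\leq\kappa_\beta$ for all $E$ used in $b$ before $\beta$. So $\bar A=i(f)(a)$ for some $f\in X_0$ and $a\in[\kappa_\zeta]^{<\omega}$. Now apply $\pi_{\cQ,\infty}$.
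\end{proof}

\begin{claim}\label{cl:measure}
Suppose that $\tau<\kappa$ and $\Hull(\tau)\cap\kappa\subseteq\tau$. Then there is a normal measure $W\in\Hull(\tau)$ on $\kappa$ of $\cH$ such that, for all $A\subseteq\kappa$ in $\Hull(\tau)$, $A\in W$ if and only if $\tau\in A$.
\end{claim}
\begin{proof}
Choose $\cQ$ and $\bar\tau<\kappa_\zeta$ with $\tau=\pi_{\cQ,\infty}(\bar\tau)$. By the elementarity of $\pi_{\cQ,\infty}$, applied to one $f\in X_0$ at a time,
\begin{equation}\label{eq:closed}
\text{if $f\in X_0$, $a\in[\bar\tau]^{<\omega}$ and $i(f)(a)\in\kappa_\zeta$, then $i(f)(a)<\bar\tau$.}
\end{equation}

We first show that no $E$ used along $b$ satisfies $\crit(E)<\bar\tau<\lambda_E$. Suppose that $E$ does, and that it is applied to $\cM_\alpha$. Let $\eta=\crit(E)$. Then $\eta\leq\kappa_\alpha$, since otherwise $\kappa_\zeta=\kappa_\alpha<\bar\tau$. Let $g\colon[\eta]^n\to\eta$ be in $\cM_\alpha$, and extend it by the value $0$ to $[\kappa_\alpha]^n$. The extended function is $i_{0,\alpha}(f)(c)$ for some $f\in X_0$ and $c\in[\eta]^{<\omega}$. For $a\in[\bar\tau]^n$, both $a$ and $i_E(g)(a)$ lie below $\lambda_E$, so the rest of the branch does not move them. Hence $i_E(g)(a)=i(f)(c)(a)$, and this is less than $\bar\tau$ by \eqref{eq:closed}. So $E{\upharpoonright}\bar\tau$ is a whole proper initial segment of $E$. By the initial segment condition and the agreement between the models of the tree, its completion is on the sequence of $\cQ$. It witnesses that $\eta$ is superstrong in $\cQ$, contrary to $(\dagger)$.

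Let $\beta\in b$ be least such that $\beta=\zeta$ or $\crit(i_{\beta,\zeta})\geq\bar\tau$. By the previous paragraph, $\lambda_E\leq\bar\tau$ for all $E$ used in $b$ before $\beta$. So each $\nu<\kappa_\beta$ is $i_{0,\beta}(f)(a)$ for some $f\in X_0$ and $a\in[\bar\tau]^{<\omega}$, and then $\nu\leq i(f)(a)<\bar\tau$ by \eqref{eq:closed}. Thus $\kappa_\beta\leq\bar\tau<\kappa_\zeta$. It follows that $\beta\neq\zeta$ and $\crit(i_{\beta,\zeta})=\kappa_\beta=\bar\tau$.

Let $E$ be the extender applied to $\cM_\beta$ along $b$, and let
\[
U=\{B\in\power(\bar\tau)\cap\cM_\beta\mid\bar\tau\in i_E(B)\}.
\]
Since the tree is normal, $E$ is close to $\cM_\beta$. Since $\cM_\beta\models\ZFC$, this gives $U\in\cM_\beta$, and $U$ is a normal measure there. So $\bar W:=i_{\beta,\zeta}(U)$ has the form $i(f_0)(a_0)$ with $f_0\in X_0$ and $a_0\in[\bar\tau]^{<\omega}$. If $f\in X_0$, $a\in[\bar\tau]^{<\omega}$ and $i(f)(a)\subseteq\kappa_\zeta$, then
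\[
i(f)(a)\in\bar W\iff i_{0,\beta}(f)(a)\in U\iff\bar\tau\in i(f)(a).
\]
For each fixed $f$, the equivalence of the outer conditions for all such $a$ is a first order statement in $\cQ$ about $i(f)$, $\bar W$ and $\bar\tau$. Therefore $W=\pi_{\cQ,\infty}(\bar W)$ is as required.
\end{proof}

Both claims are absolute statements about $X$ and $\cH\vert\gamma$, so they hold in $M$. In $M$, the set $D$ of $\tau<\kappa$ with $\Hull(\tau)\cap\kappa\subseteq\tau$ contains a club. For $\tau\in S\cap D$, choose $f_\tau\in X$ and $a_\tau\in[\tau]^{<\omega}$ such that $f_\tau(a_\tau)$ is a measure as in Claim \ref{cl:measure}. By Fodor's lemma, $f_\tau(a_\tau)$ has a constant value $W$ on a stationary $S'\subseteq S\cap D$. For $f\in X$, let
\[
T_f=\{\tau<\kappa\mid\forall a\in[\tau]^{<\omega}\cap\mathrm{dom}(f)\;(f(a)\in W\rightarrow\tau\in f(a))\}.
\]
Then $T_f\in W$ by normality. Let $T=\bigcap_{f\in X}T_f$. Clause (a) is clear, (b) follows from Claim \ref{cl:cover}, and (c) holds because $S'\subseteq T$.
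\end{proof}

\section{Forcing argument}

Since $(\dagger)$ is consistent relative to a Woodin limit of Woodin cardinals, Theorem \ref{MainTheorem} reduces to the following.

\begin{thm}\label{thm:forcing}
Assume $(\dagger)$. Then $N$ has a class generic extension that satisfies $\ZFC$ and clauses (1) and (2) of Theorem \ref{MainTheorem}.
\end{thm}

We begin with the club forcing, working in $\ZFC$. Let $\mu$ be regular and uncountable, let $\kappa=\mu^+$, and let $\cG$ be a $\kappa$-complete filter on $\kappa$. Call $\cG$ \emph{fat} if, for every club $E\subseteq\kappa$ and every sequence $\langle A_\alpha\mid\alpha<\kappa\rangle$ from $\cG$, the set $E\cap\triangle_\alpha A_\alpha$ contains a closed set of order type $\mu+1$.

Following \cite{BH}, let $\mathbb{C}(\cG)$ consist of the pairs $(c,A)$, where $c$ is a closed bounded subset of $\kappa$ and $A\in\cG$. Put $(d,B)\leq(c,A)$ if $d$ end-extends $c$, $B\subseteq A$ and $d\setminus c\subseteq A$. The distributivity argument below is that of Abraham and Shelah \cite{AS}.

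\begin{lem}\label{lem:club}
Suppose that $\mu^{<\mu}=\mu$, $2^\mu=\kappa$ and $\cG$ is fat. Then $\mathbb{C}(\cG)$ adds a club $C\subseteq\kappa$ with $C\subseteq^*A$ for all $A\in\cG$. It is cone homogeneous, has the $\kappa^+$-c.c., and adds no $\mu$-sequences of ordinals.
\end{lem}
\begin{proof}
Members of $\cG$ are unbounded, so the first assertion follows by density. Conditions with the same first coordinate are compatible, which gives the chain condition. Given $(c,A)$ and $(d,B)$, choose $\nu\in A\cap B$ above $c\cup d$. The cones below $(c\cup\{\nu\},A\cap B)$ and $(d\cup\{\nu\},A\cap B)$ are isomorphic via the map that replaces the initial segment $c$ by $d$.

Let $p$ be a condition and let $\langle D_i\mid i<\mu\rangle$ be dense open sets. Take a continuous $\in$-chain $\langle Z_\tau\mid\tau<\kappa\rangle$ of elementary submodels of a large $H_\chi$, each of size $\mu$. We require that $Z_0$ contains these objects, that $\mu\subseteq Z_0$, and that $Z_\tau^{<\mu}\subseteq Z_{\tau+1}$. Let $B_\tau=\bigcap(\cG\cap Z_\tau)\in\cG$. By fatness, there is a continuous increasing sequence $\langle\tau_i\mid i\leq\mu\rangle$ in $\triangle_\tau B_\tau$ with $Z_{\tau_i}\cap\kappa=\tau_i$ for all $i$.

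We build a descending sequence of conditions $p_i=(c_i,A_i)$ for $i\leq\mu$, with $p_0=p$ and $p_i\in Z_{\tau_i+1}$ for $i<\mu$. Given $p_i$, choose $p_{i+1}\leq p_i$ in $D_i\cap Z_{\tau_i+1}$ with $\max(c_{i+1})>\tau_i$. If $i$ is a limit, then $\bigcup_{k<i}c_k$ is cofinal in $\tau_i$, and $\tau_i\in B_{\tau_k+1}\subseteq A_k$ for all $k<i$. So
\[
p_i=\Bigl(\bigcup_{k<i}c_k\cup\{\tau_i\},\ \bigcap_{k<i}A_k\Bigr)
\]
is a lower bound. For $i<\mu$, it lies in $Z_{\tau_i+1}$ because $\langle p_k\mid k<i\rangle\in Z_{\tau_i}^{<\mu}$. Finally, $p_\mu\in\bigcap_{i<\mu}D_i$.
\end{proof}

We next find a fat filter on $\omega_3$. In $V$, let
\[
\cF=F^\theta_\omega\cap F^\theta_{\omega_1}\cap F^\theta_{\omega_2}\quad\text{and}\quad\cF_0=\cF\cap\HOD.
\]
Note that $\cF_0\in\HOD$. Lemmas \ref{lem:pmax} and \ref{lem:fat} use only the following consequences of $(\dagger)$.
\begin{itemize}
\item[$(\ddagger)$] $V\models\AD^+$, and $\theta<\Theta$ is a regular limit of Suslin cardinals. $N\subseteq V$ is a transitive model of $\ZF$ with $\power(\R)\cap N=\Delta_\theta$. The set $\cF_0$ belongs to $N$ and is well-orderable in $N$.
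\end{itemize}
Under $(\ddagger)$, we have $\Theta^N=\theta$, and every function from $\R$ to $\theta$ in $N$ is bounded. By the coding lemma, every bounded subset of $\theta$ in $V$ belongs to $N$.

Let $G\subseteq\Pmax$ be $N$-generic. Names for subsets of $\omega_2$ are coded by sets of reals, so $N[G]$ and $L(\Delta_\theta)[G]$ have the same subsets of $\omega_2$. By the standard theory of $\Pmax$ \cite{Wo,La}, $N[G]$ has the same reals, $\omega_1$ and $\omega_2$ as $V$. Moreover, in $N[G]$, $\omega_2$ is regular and $|\R|=|\power(\omega_1)|=\omega_2$. Since $\Pmax$ is a surjective image of $\R$, $\theta$ is regular in $N[G]$, and it is $\omega_3$ there.

\begin{lem}\label{lem:pmax}
Assume $(\ddagger)$. In $N[G]$, let $E\subseteq\theta$ be a club, and let $\langle Y_\beta\mid\beta<\theta\rangle$ be a sequence of subsets of $\cF_0$, each of size at most $\omega_2$. Then there is a continuous increasing sequence $\langle\tau_i\mid i\leq\omega_2\rangle$ from $E$ such that $\tau_i\in A$ whenever $\beta<\tau_i$ and $A\in Y_\beta$.
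\end{lem}
\begin{proof}
Fix a well-ordering of $\cF_0$ in $N$, names $\dot E$ and $\langle\dot Y_\beta\mid\beta<\theta\rangle$, and $p\in G$ forcing the hypotheses. Work in $N$. For each $\beta$, the possible values of $\min(\dot E\setminus(\beta+1))$ are indexed by conditions, so they are bounded in $\theta$. Hence there is a club $E'\in N$ with $p\Vdash E'\subseteq\dot E$.

In the same way, the possible order types of $\dot Y_\beta$ are bounded by some $\gamma<\theta$. Let $Y'_\beta$ be the set of all $A$ that some extension of $p$ forces into $\dot Y_\beta$. Each such $A$ is forced by some condition to be the $\eta$th element of $\dot Y_\beta$ for some $\eta<\gamma$. So $Y'_\beta$ is a surjective image of a subset of $\Pmax\times\gamma$. Being well-orderable, it has size less than $\Theta^N=\theta$.

Now work in $V$. By Theorem \ref{thm:ultra}, the set $B=\triangle_{\beta<\theta}\bigcap Y'_\beta$ is in $\cF$. So there is a club $C\subseteq E'$ whose points of cofinality $\omega$, $\omega_1$ or $\omega_2$ all lie in $B$. For $i\leq\omega_2$, let $\tau_i$ be the $i$th limit point of $C$. Each $\tau_i$ has one of these three cofinalities, so $\tau_i\in B$. Although $C$ need not be in $N$, the set $\{\tau_i\mid i\leq\omega_2\}$ is bounded in $\theta$, so it is in $N$.
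\end{proof}

Let $\mathbb{Q}=\Col(\theta,H_0)^{N[G]}$. The following lemma is proved in $N[G]$, where the Axiom of Choice fails.

\begin{lem}\label{lem:fat}
Assume $(\ddagger)$ and let $h\subseteq\mathbb{Q}$ be $N[G]$-generic.
\begin{enumerate}
\item $\mathbb{Q}$ adds no $\omega_2$-sequences of ordinals. In $N[G][h]$, we have $\theta=\omega_3$, $|\power(\omega_1)|=\omega_2$ and $|\power(\omega_2)|=\omega_3$.
\item In $N[G][h]$, for every club $E\subseteq\theta$ and every sequence $\langle A_\alpha\mid\alpha<\theta\rangle$ from $\cF_0$, the set $E\cap\triangle_\alpha A_\alpha$ contains a closed set of order type $\omega_2+1$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\beta<\theta$, let $H_0^\beta$ be the set of $x\in H_0$ such that the transitive closure of $\{x\}$ is coded by a set of reals of Wadge rank less than $\beta$. This is a surjective image of $\R$ in $N$. Let $X_\beta$ be the set of conditions of $\mathbb{Q}$ that have a $\Pmax$-name in $H_0^\beta$. In $N[G]$, the sets $X_\beta$ increase with $\beta$ and have size at most $\omega_2$.

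Every condition lies in some $X_\beta$. Indeed, if $\dot q$ is a name for a function from $\gamma<\theta$ to $H_0$, its possible values are indexed by a subset of $\Pmax\times\gamma$. So they lie in a single $H_0^\beta$, and $\dot q$ is equivalent to a name in $H_0$.

\begin{claim}\label{cl:chain}
In $N[G]$, let $\langle D_\eta\mid\eta<\theta\rangle$ be dense open subsets of $\mathbb{Q}$. There is a club $E_0\subseteq\theta$ with the following property. Suppose that $\langle\tau_i\mid i\leq\omega_2\rangle$ is a continuous increasing sequence from $E_0$, that $q\in X_{\tau_0}$, and that $\langle\eta_i\mid i<\omega_2\rangle$ satisfies $\eta_i\leq\tau_i$. Then there is a descending sequence $\langle q_i\mid i<\omega_2\rangle$ below $q$ with $q_i\in D_{\eta_i}\cap X_{\tau_{i+1}}$ for all $i$.
\end{claim}
\begin{proof}
Since $\omega_2$ is regular and $|\power(\omega_1)|=\omega_2$, there are at most $\omega_2$ sequences from $X_\beta$ of length less than $\omega_2$. As $\theta$ is regular, there is a least $g(\beta)<\theta$ such that every descending sequence of this kind has a lower bound in $D_\eta\cap X_{g(\beta)}$ for each $\eta\leq\beta$. Let $E_0$ be the club of closure points of $g$.

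Given the data in the claim, fix a well-ordering of $X_{\tau_{\omega_2}}$. At stage $i$, the condition $q$ and all $q_k$ for $k<i$ lie in $X_{\tau_i}$, and $g(\tau_i)<\tau_{i+1}$. Let $q_i$ be their least lower bound, in the fixed well-ordering, that belongs to $D_{\eta_i}\cap X_{\tau_{i+1}}$.
\end{proof}

The union of such a sequence is a condition. Taking $\eta_i=i$, we see that the intersection of $\omega_2$ many dense open sets is dense. This proves (1), since every subset of $\omega_2$ in $N[G]$ has a name in $H_0$, and $h$ maps $\theta$ onto $H_0$.

For (2), let $q$ force that $\dot E$ and $\langle\dot A_\alpha\mid\alpha<\theta\rangle$ are as in the statement, and work below $q$. Let $D_\eta$ be the set of conditions that decide $\langle\dot A_\alpha\mid\alpha<\eta\rangle$ and $\min(\dot E\setminus(\eta+1))$. It is dense by (1). Let $E_0$ be given by Claim \ref{cl:chain}. Thin it to a club $E_1$ such that each $\tau\in E_1$ satisfies the following.
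\begin{itemize}
\item $q\in X_\tau$.
\item If $\eta\leq\beta<\tau$ and a condition in $X_\beta$ decides $\min(\dot E\setminus(\eta+1))$, then the value is less than $\tau$.
\end{itemize}
Let $Y_\beta$ be the set of all $A$ such that some condition in $X_\beta$ forces $\dot A_\alpha=\check A$ for some $\alpha<\beta$. Then $|Y_\beta|\leq\omega_2$. Apply Lemma \ref{lem:pmax} to $E_1$ and $\langle Y_\beta\mid\beta<\theta\rangle$ to get $\langle\tau_i\mid i\leq\omega_2\rangle$. Then apply Claim \ref{cl:chain} with $\eta_i=\tau_i$, and let $q^*=\bigcup_{i<\omega_2}q_i$.

Let $i\leq\omega_2$ be a limit ordinal. For each $k<i$, $q_k$ forces that $\dot E$ meets the interval $(\tau_k,\tau_{k+2})$. So $q^*\Vdash\tau_i\in\dot E$. If $\alpha<\tau_i$, choose $k<i$ with $\alpha<\tau_k$. Then $q_k$ forces $\dot A_\alpha=\check A$ for some $A\in Y_{\tau_{k+1}}$, and $\tau_i\in A$ because $\tau_{k+1}<\tau_i$. Hence $q^*$ forces that the closed set $\{\tau_i\mid i\leq\omega_2\text{ is a limit}\}$ is as required.
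\end{proof}

The next lemma completes the work at $\omega_1$, $\omega_2$ and $\omega_3$.

\begin{lem}\label{lem:omega3}
Assume $(\ddagger)$. Let $M'\models\ZFC$ be an extension of $N[G][h]$ with no new $\theta$-sequences of ordinals. In $M'$, let $\cG_\theta$ be the $\theta$-complete filter generated by $\cF_0$. Then $\cG_\theta$ is fat. If $C$ is $\mathbb{C}(\cG_\theta)$-generic over $M'$, then in $M'[C]$, for all $m<n\leq3$, no set in $\HOD^V$ splits $\omega_n\cap\Cof(\omega_m)$ into two stationary sets.
\end{lem}
\begin{proof}
Each member of $\cG_\theta$ contains an intersection of fewer than $\theta$ members of $\cF_0$. So a diagonal intersection of members of $\cG_\theta$ contains, on a club, a diagonal intersection of members of $\cF_0$. By Lemma \ref{lem:fat}, $\cG_\theta$ is fat and Lemma \ref{lem:club} applies.

If $\tau<\theta$ has cofinality $\omega_m$ in $V$, where $m\leq2$, then a witnessing sequence belongs to $N$. So $\tau$ has cofinality $\omega_m$ in $M'[C]$. The set of $\tau$ with one of these three $V$-cofinalities is in $\cF_0$. Therefore, on a tail of $C$, cofinalities in $V$ and in $M'[C]$ agree.

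Let $A\subseteq\theta$ be in $\HOD^V$ and let $m\leq2$. By Theorem \ref{thm:ultra}, we may assume that $A\in F^\theta_{\omega_m}$, passing to the complement if necessary. Then $A\cup(\theta\setminus\Cof(\omega_m)^V)\in\cF_0$, so this set contains a tail of $C$. Thus $C\cap\Cof(\omega_m)\subseteq^*A$ in $M'[C]$. This is the case $n=3$.

For $n=1,2$, the club filter on $\omega_n\cap\Cof(\omega_m)$ is an ultrafilter in $V$ by the theorems of Solovay and of Martin and Paris (see \cite{Ja}). The witnessing clubs are bounded subsets of $\theta$, so they are in $N$, and cofinalities below $\omega_2$ are unchanged.
\end{proof}

From now on we assume $(\dagger)$. Take the extension of $N$ given by Theorem \ref{thm:BLS}(2). Follow it by the standard reverse Easton iteration that forces $2^\nu=\nu^+$ for all $\nu\geq\omega_3$, and call the result $M$. This last forcing is definable and homogeneous \cite{DF}, and adds no $\omega_3$-sequences. So $M$ has the same $\theta$-sequences of ordinals as $N[G][h]$, and $M$ satisfies $2^\nu=\nu^+$ for all $\nu\geq\omega_1$.

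Work in $M$. Let $\mu\geq\omega_3$ be regular and let $\kappa=\mu^+$. Let $W_\kappa$ be the least measure, in the order of construction of $\cH$, that satisfies Theorem \ref{thm:det}(2) for $S=\kappa\cap\Cof(\mu)$ with some $T$. Let $\cG_\kappa$ be the $\kappa$-complete filter generated by the sets $A\cup(\kappa\setminus\Cof(\mu))$ for $A\in W_\kappa$. Finally, let $\mathbb{K}$ be the Easton support product of the forcings $\mathbb{C}(\cG_\kappa)$ for all such $\kappa$.

\begin{lem}\label{lem:product}
$\mathbb{K}$ preserves $\ZFC$ and cofinalities, and adds no $\omega_3$-sequences of ordinals.
\end{lem}
\begin{proof}
Fix $\kappa=\mu^+$ as above and a set $T$ for $W_\kappa$. By clauses (a) and (b) of Theorem \ref{thm:det}(2), the sets
\[
B_\gamma=(T\setminus\gamma)\cup(\kappa\setminus\Cof(\mu))\qquad(\gamma<\kappa)
\]
form a base for $\cG_\kappa$. So $\mathbb{C}(\cG_\kappa)$ has a dense subset of size $\kappa$. It is ${<}\mu$-closed, since every member of $\cG_\kappa$ contains all ordinals below $\kappa$ of cofinality less than $\mu$.

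Any diagonal intersection of members of $\cG_\kappa$ contains the intersection of $B_0$ with a club. Given a club $E$, choose a limit point $\tau$ of $E$ in $T\cap\Cof(\mu)$, and a club in $\tau$ of order type $\mu$ consisting of points of $E$ of cofinality less than $\mu$. Together with $\tau$, this is a closed subset of $E\cap B_0$ of order type $\mu+1$. So $\cG_\kappa$ is fat.

For regular $\mu\geq\omega_3$, factor $\mathbb{K}$ as $\mathbb{K}_{\leq\mu}\times\mathbb{C}(\cG_{\mu^+})\times\mathbb{K}_{>\mu^+}$. The last factor is ${<}\mu^+$-closed, so it adds no $\mu$-sequences and preserves the stationarity of $T\cap\Cof(\mu)$. In the extension by that factor, the sets $B_\gamma$ therefore still generate a fat filter, and the dense subset of $\mathbb{C}(\cG_{\mu^+})$ described above is unchanged. By Lemma \ref{lem:club}, $\mathbb{K}_{>\mu}$ adds no $\mu$-sequences of ordinals.

The factor $\mathbb{K}_{\leq\mu}$ has a dense subset of size at most $\mu$, and it is trivial for $\mu=\omega_3$. Hence $\mathbb{K}$ adds no cofinal map from $\mu$ into a larger regular cardinal. The same factorization shows that $\ZFC$ is preserved, as for Easton's product.
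\end{proof}

Let $K\subseteq\mathbb{K}$ be $M$-generic. The filter $\cG_\theta$ and the poset $\mathbb{C}(\cG_\theta)$ are the same in $M$ and in $M[K]$. Let $C$ be $\mathbb{C}(\cG_\theta)$-generic over $M[K]$, and let $M^*=M[K][C]$. By Lemmas \ref{lem:club}, \ref{lem:omega3} and \ref{lem:product}, $M^*\models\ZFC$ and $M^*$ has the same cofinalities as $M$.

\begin{lem}\label{lem:HOD}
Every set of ordinals that is ordinal definable in $M^*$ belongs to $\cH$.
\end{lem}
\begin{proof}
The forcing $\mathbb{K}\times\mathbb{C}(\cG_\theta)$ is definable in $M$ from the predicate $\cH$ and the parameter $\cF_0\in\cH$. In particular, it does not depend on the choice of the sets $T$. It is cone homogeneous: given two conditions, apply the cone isomorphisms of Lemma \ref{lem:club} at each coordinate in the union of their supports. So a set of ordinals that is ordinal definable in $M^*$ is ordinal definable in $(M,\cH)$. The forcing from $N$ to $M$ is also definable and homogeneous, so the set is ordinal definable in $(N,\cH)$. This structure is ordinal definable in $V$. Hence the set is in $\HOD^V\cap V_\xi\subseteq\cH$.
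\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
Work in $M^*$ and let $\lambda<\kappa$ be regular. By Lemma \ref{lem:HOD}, it is enough to consider splittings by sets in $\cH$.

If $\kappa\leq\omega_3$, apply Lemma \ref{lem:omega3} with $M'=M[K]$.

If $\kappa=\lambda^+$ and $\lambda\geq\omega_3$, let $C_\kappa$ be the club that $K$ adds to $\kappa$. Then $C_\kappa\cap\Cof(\lambda)\subseteq^*A$ for every $A\in W_\kappa$, and $W_\kappa$ measures every subset of $\kappa$ in $\cH$.

If $\lambda=\omega$, note that $\kappa$ is regular in the model of Theorem \ref{thm:BLS}(2). The later forcing adds no countable sequences, so the $\omega$-clubs given by Theorem \ref{thm:BLS}(3) remain $\omega$-clubs. This proves clause (1).

For clause (2), let $S\subseteq\kappa$ be stationary, and apply Theorem \ref{thm:det}(2) to $M^*$. The stationary set $S\cap T$ is almost contained in, or almost disjoint from, every subset of $\kappa$ in $\cH$. So it is an atom over $\HOD$.
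\end{proof}

This proves Theorem \ref{MainTheorem}.

\section{Final Remark}\label{sec:final}

The result for $\omega_1$, $\omega_2$ and $\omega_3$ does not need $\mathsf{HPC}$, Nairian models, or the condensing sets of \cite{AGHS}.

\begin{thm}\label{thm:variant}
Assume $\AD^+$, and suppose that $\theta<\Theta$ is a member of the Solovay sequence that is a regular limit of Suslin cardinals. Then there is an inner model with a set generic extension satisfying $\ZFC$ in which $\omega_n\cap\Cof(\omega_m)$ is an atom over $\HOD$ for all $m<n\leq3$.
\end{thm}

The hypothesis follows from the Largest Suslin Axiom \cite{ST}, with $\theta$ the largest Suslin cardinal.

\begin{proof}
Let $Z$ be an ordinal definable set of ordinals that codes $\cF_0$ together with a well-ordering of it, and let $N=L(\Delta_\theta,Z)$. Every set in $N$ is ordinal definable from a member of $\Delta_\theta$. Since $\theta$ is on the Solovay sequence, it follows that $\power(\R)\cap N=\Delta_\theta$. So $(\ddagger)$ holds.

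Let $G*h$ be $N$-generic for $\Pmax*\Col(\theta,H_0)$. Then $h$ well-orders $\Delta_\theta$, so $M'=N[G][h]$ satisfies $\ZFC$. Let $C$ be $\mathbb{C}(\cG_\theta)$-generic over $M'$. The three forcings are cone homogeneous, and each is defined from parameters in $N$ that are ordinal definable in $V$. Hence every set of ordinals that is ordinal definable in $M'[C]$ is in $\HOD^V$. Now apply Lemma \ref{lem:omega3}.
\end{proof}

It remains open whether $(*)$ is consistent. By Theorem \ref{thm:det}(2), there are atoms in every cofinality. To turn one of them into all of $\kappa\cap\Cof(\lambda)$ by our method when $\omega<\lambda$ and $\lambda^+<\kappa$, one needs that atom to contain a $\lambda$-club in stationarily many points of each larger cofinality. At $\omega_3$ this came from the regularity of $\theta$ in $V$. The cardinal that becomes $\omega_4$ has cofinality $\theta$ in $V$ by \cite[Theorem 1.3(5)]{BLS}, so Theorem \ref{thm:ultra} does not apply to it.

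\end{document}
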